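\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\lift}{\widetilde{\sigma}}
\newcommand{\EQS}{EQ\mathcal{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}

\title[The intertwining relation from a pencil of curves]{The intertwining relation for equivariant \\ Seidel maps from a pencil of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

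\begin{document}

\begin{abstract}
The equivariant quantum Seidel map of a Hamiltonian circle action commutes with the equivariant quantum product only up to a weighted Seidel map.
We give a short proof of this intertwining relation, which in the symplectic setting is due to Liebenschutz-Jones.
The proof works over the integers, for classes of every degree, on closed or convex nonnegatively monotone manifolds.
We count sections over the pencil of curves $\zeta = y\eta$ in $\PP^1 \times \PP^1$.
Its two singular members give the two orders of composition, and the weighted term appears because $y$ is a meromorphic section of the tautological line bundle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, equivariance refers to the circle group, and coefficients are integers.

A Hamiltonian circle action $\sigma$ on a symplectic manifold $M$ determines an $M$-bundle $E \to S^2$, the clutching bundle.
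Counting its holomorphic sections gives the quantum Seidel map, which commutes with the quantum product.
Seidel introduced this map for closed manifolds \cite{Se}, and Ritter extended it to convex ones \cite{Ri14}.

Now let $\rho$ be a circle action which commutes with $\sigma$.
The rotation of $S^2$ lifts to an action on $E$ which is $\rho$ over one pole and $\sigma^*\rho = \sigma^{-1}\rho$ over the other.
Liebenschutz-Jones \cite{LJ20} used it to define the equivariant quantum Seidel map
\[
\EQS_{\lift} : EQH^*_\rho(M) \to EQH^*_{\sigma^*\rho}(M).
\]
For each equivariant class $\alpha \in EH^*(E)$, he also defined a weighted map $\EQS_{\lift,\alpha}$, in which $\alpha$ is inserted at a free point of the section.
Write $\alpha^+ \in EH^*_\rho(M)$ and $\alpha^- \in EH^*_{\sigma^*\rho}(M)$ for the restrictions of $\alpha$ to the fibres over the poles, and write $\uu$ for the equivariant parameter.
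We give a new proof of his main result \cite[Theorem~1.2]{LJ20}.

\begin{theorem}[Intertwining relation]
\label{thm:main}
Let $M$ be a nonnegatively monotone symplectic manifold which is closed or convex.
Let $\lift$ be a lift of a Hamiltonian circle action $\sigma$ which is linear of nonnegative slope.
Let $\rho$ be a symplectic circle action which is linear at infinity and commutes with $\sigma$.
Then
\begin{equation}
\label{eqn:main}
\EQS_{\lift}(x \underset{\rho}{\ast} \alpha^+) - \EQS_{\lift}(x) \underset{\sigma^*\rho}{\ast} \alpha^- = \uu \smile \EQS_{\lift,\alpha}(x)
\end{equation}
for all $x \in EQH^*_\rho(M)$ and all $\alpha \in EH^*(E)$.
\end{theorem}

For algebraic varieties and divisor classes $\alpha$, the relation says that shift operators commute with the quantum connection.
Maulik and Okounkov proved it by virtual localisation \cite[Section~8]{MO}; see also \cite{BMO, Ir}.
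The proof in \cite[Section~7.4]{LJ20} is Morse-theoretic.
An auxiliary flowline in $S^\infty$ selects a line of longitude for the free point.
The resulting 1-dimensional moduli space has five kinds of boundary, two of which are identified by further chain homotopies.
This argument is extended to Floer cohomology in \cite{LJ21}.

Seidel and Wilkins proved an analogous relation for quantum Steenrod operations, using an equivariant cell decomposition of $S^\infty \times S^2$ \cite{SW}.
Wilkins developed a general circle-equivariant method, in which localisation on a space of domains is realised by a pseudocycle bordism and then lifted to moduli spaces \cite{Wi}.
Gonz\'alez, Mak and Pomerleano proved commutation with the quantum connection for nonabelian shift operators on closed monotone manifolds, over a field \cite{GMP}.

The arguments of \cite{LJ20, SW} rest on a classical fact (compare \cite{AB}): the equivariant classes of the two poles of $S^2$ differ by $\uu$.
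Ours does too, but it uses this fact only as an equality of two cohomology classes.
We never choose a chain which realises the equality, and so we have nothing to lift to the moduli spaces.
The longitudes, cells, broken flowlines and chain homotopies all disappear.
What makes this possible is that the three terms of \eqref{eqn:main} are intersections with a single pseudocycle, formed by the sections of $E \times \PP^1$ over a pencil of curves.
One elementary lemma computes these intersections and also turns nodal curves into composite operations.

The pattern of the proof is that of the WDVV equation, obtained from a linear equivalence of boundary divisors \cite{FP}.
Degenerations of the base are the usual way to compose Seidel maps \cite{Mc}, and bundles over $\PP^1 \times \PP^1$ are used for that purpose in \cite{Ir}.
The Borel--Moore treatment of pseudocycles is also known \cite{IP, CZ}.
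From \cite{LJ20} we take only definitions.
Our analytic inputs are standard and non-equivariant: Gromov compactness, the maximum principle, transversality for simple curves, and gluing at one node.

\subsection{Outline}
Section~\ref{sec:overview} explains the idea.
Section~\ref{sec:quantum} recalls the operations and expresses them as pseudocycles; Remark~\ref{rem:covers} there specifies how multiple covers are counted when $c_1 = 0$.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Overview}
\label{sec:overview}

Let $(\zeta, \eta)$ be coordinates on $S^2 \times \PP^1$, and consider the $M$-bundle $E \times \PP^1$ over this surface.
Over each of the spheres $\eta = 0$ and $\eta = \infty$ the bundle is $E$, and its sections define the Seidel map.
Over each of the spheres $\zeta = 0$ and $\zeta = \infty$ it is trivial, and its sections define a quantum product.
These four spheres are arranged like the square whose commutativity is in question:
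\[
\begin{tikzcd}[column sep=6em, row sep=3em]
EQH^*_\rho(M) \arrow[r, "{\ast\, \alpha^+}", "{\zeta = \infty}"'] \arrow[d, "{\EQS}"', "{\eta = \infty}"]
& EQH^*_\rho(M) \arrow[d, "{\EQS}", "{\eta = 0}"'] \\
EQH^*_{\sigma^*\rho}(M) \arrow[r, "{\ast\, \alpha^-}"', "{\zeta = 0}"]
& EQH^*_{\sigma^*\rho}(M).
\end{tikzcd}
\]
The two routes round the square are the members $y = \infty$ and $y = 0$ of the pencil $\zeta = y\eta$.
Every other member is a copy of $S^2$, which meets $\eta = 1$ at the point $\zeta = y$.
Counting sections over the whole pencil, with $\alpha$ inserted at $\eta = 1$, therefore gives the weighted map.

The circle acts on $y$ with weight one.
On the Borel construction, $y$ is thus a meromorphic section of $\mathcal{O}(-1)$, and its poles minus its zeros represent $\uu$.
Intersecting this identity with the space of sections gives \eqref{eqn:main}.

\section{Quantum theory}
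\label{sec:quantum}

\subsection{Conventions}

The manifold $(M^{2n}, \omega)$ is connected and \emph{convex}: outside a compact set it is $(\Sigma \times [1,\infty), \mathrm{d}(R\lambda))$ for a closed contact manifold $(\Sigma, \lambda)$.
If $\Sigma$ is empty, then $M$ is closed and all conditions at infinity are void.
\emph{Nonnegative monotonicity} means that, on $\pi_2(M)$, either $c_1$ vanishes or $\omega$ is a nonnegative multiple of $c_1$.
Holomorphic spheres then have $c_1 \ge 0$.
An action is \emph{linear at infinity} if for large $R$ it is generated by an affine function of $R$.

Let $\Gamma = \pi_2(M)/(\ker c_1 \cap \ker \omega)$, and let $\Lambda$ be the graded Novikov ring of series in the monomials $q^A$, $A \in \Gamma$.
We have
\[
EQH^l_\rho(M) = \prod_m EH^m_\rho(M) \otimes \Lambda^{l-m},
\]
since the equivariant Morse complex has finite rank in each degree and $\Lambda$ is torsion-free.
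Each operation in \eqref{eqn:main} is a sum $\sum_A q^A \Phi_A$ of operations on integral equivariant cohomology.
It suffices to prove \eqref{eqn:main} for one coefficient $q^A$ and in one degree at a time.

We may therefore replace $BS^1$ by $B = \C\PP^N$, with $N$ large.
For a space $F$ with a circle action, let $F_B \to B$ be the quotient of $S^{2N+1} \times F$ by $\theta \cdot (w, f) = (e^{-2\pi i\theta} w, \theta \cdot f)$.
The class $\uu$ is $c_1(\mathcal{O}(1))$.

\subsection{Clutching construction}
\label{sec:clutching}

Give $S^2 = \C \cup \{\infty\}$ the coordinate $\zeta = e^{2\pi(s + it)}$, with poles $z^- = 0$ and $z^+ = \infty$.
The bundle $E$ is obtained from $\{|\zeta| \le 1\} \times M$ and $\{|\zeta| \ge 1\} \times M$ by identifying $(e^{2\pi i t}, m)$ in the first with $(e^{2\pi i t}, \sigma_t m)$ in the second.
The circle multiplies $\zeta$ by $e^{2\pi i \theta}$.
It acts on $M$ by $\sigma^{-1}\rho$ in the first piece and by $\rho$ in the second.
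Put
\[
Y = (S^2)_B, \qquad D^\pm = \{z^\pm\}_B \subset Y, \qquad M^\pm = E_B|_{D^\pm}.
\]
Thus $M^+$ and $M^-$ are the Borel spaces of $M$ for $\rho$ and $\sigma^*\rho$.

The fibrewise form $\omega$ extends to a closed form $\widehat{\omega}$ on $E$.
Sections are classified by their pairings with $\widehat{\omega}$ and with the vertical Chern class $c_1^v$.
The lift $\lift$ amounts to a choice of one class $S_{\lift}$, and the others are $S_{\lift} + A$ for $A \in \Gamma$.

Because $\sigma$ has nonnegative slope, at infinity $E$ has an invariant Hamiltonian connection $H(s,R)\,\mathrm{d}t$ which vanishes near the poles and satisfies $\partial_s \partial_R H \le 0$ \cite[Section~5]{Ri14}.
We give $E \times \PP^1 \to S^2 \times \PP^1$ the pullback connection, and $M \times \PP^1 \to \PP^1$ the trivial one.
An almost complex structure $J$ on one of these bundles is \emph{admissible} if:
\begin{itemize}
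\item the projection is holomorphic, and $J$ is $\omega$-compatible on each fibre;
\item on some region $R \ge R_0$, the horizontal spaces are complex and the fibrewise structure satisfies $-\mathrm{d}R \circ J = R\lambda$.
\end{itemize}
We always use a smooth family $(J_b)_{b \in B}$ of admissible structures on the fibres of the Borel construction, where the circle acts trivially on $\PP^1$.
The space of such families is connected.

A \emph{stable section} over a marked genus zero curve in the base is a stable map consisting of a holomorphic section and trees of bubbles in the fibres.
Its marked points lie over those of the curve.

On $R \ge R_0$ a holomorphic section solves Floer's equation for $H$, so the strong maximum principle applies \cite[Appendix~D]{Ri13}.
Consequently, each component of a stable section either lies in $\{R \le R_0\}$ and meets $\{R < R_0\}$, or is constant.
Constant sections in $\{R \ge R_0\}$ occur only when the bundle and connection are trivial there.
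The kernel of their linearised operator consists of the constants, by the energy identity, so they are regular and evaluate submersively to the fibre.

On compact sets, $J_b$ is tamed by $\widehat{\omega}$ plus a large multiple of an area form on each factor of the base.
Gromov compactness now shows that, in a fixed class, every evaluation map on the space of stable sections is proper.

\subsection{Pseudocycles}

We write $H_*$ for Borel--Moore homology.
A subset of a manifold has \emph{dimension at most $e$} if it is covered by countably many smooth images of manifolds of dimension at most $e$.
If $\Omega$ is a closed set of this kind, then $H_k(\Omega) = 0$ for $k > e$, by general position.
For closed $K \supset \Omega$, the long exact sequence shows that the restriction
\begin{equation}
\label{eqn:restriction}
H_d(K) \to H_d(K \setminus \Omega)
\end{equation}
is injective if $e \le d-1$ and bijective if $e \le d - 2$.

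\begin{definition}
A \emph{pseudocycle} of dimension $d$ in a manifold $X$ is a proper map $f : \ol{V} \to X$ from a locally compact space, together with an open subset $V \subset \ol{V}$ which is an oriented topological $d$-manifold.
We require $K = f(\ol{V})$ to have dimension at most $d$, and $\Omega = f(\ol{V} \setminus V)$ to have dimension at most $d-2$.
Its class $[V] \in H_d(K)$ is the unique class which restricts to $f_*[V \setminus f^{-1}\Omega]$ on $K \setminus \Omega$.
\end{definition}

\begin{lemma}[Intersection]
\label{lem:intersection}
Let $f : \ol{V} \to X$ be a pseudocycle of dimension $d$, and let $h$ be a map from $X$ to another manifold.
Let $D$ be a closed co-oriented submanifold of the target of $h$, with codimension $c$ and Thom class $\tau_D$.
Write $K_D$, $\ol{V}_D$ and $V_D$ for the preimages of $D$ in $K$, $\ol{V}$ and $V$.
Suppose that the coordinates normal to $D$ pull back to a topological submersion on $V$ near $V_D$.
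Let $g : K_D \to X'$ be a proper map such that $gf : \ol{V}_D \to X'$ is a pseudocycle of dimension $d - c$ with open part $V_D$.
Then
\[
g_*(h^*\tau_D \frown [V]) = [V_D].
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:restriction}, it suffices to compare the two sides away from
$gf(\ol{V}_D \setminus V_D) = g(\Omega \cap K_D)$.
The preimage under $g$ of the remaining set is disjoint from $\Omega$.
Away from $\Omega$, the class $[V]$ is the pushforward of the fundamental class of a manifold.
Capping that fundamental class with the Thom class gives the fundamental class of the transverse preimage of $D$.
\end{proof}

Suppose that $X = X_0 \times X_1 \times \dots \times X_k$ is a product of oriented manifolds and that $K \to X_0$ is proper.
Then $V$ defines an operation with values in $H^*(X_0)$,
\[
\Phi_V(x_1, \dots, x_k) = \mathrm{PD}\, (\mathrm{pr}_0)_* \big( (1 \times x_1 \times \dots \times x_k) \frown [V] \big).
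\]
All manifolds to which we apply this have even dimension, so no Koszul signs occur.
If the output manifold $P$ of $V_2$ is an input manifold of $V_1$, the projection formula shows that the composite operation is defined by the class
\begin{equation}
\label{eqn:convolution}
g_*\big(\tau_\Delta \frown ([V_1] \times [V_2])\big).
\end{equation}
Here $\Delta \subset P \times P$ is the diagonal and $g$ forgets the two copies of $P$ (compare \cite[Section~2.7]{CG}).
Note that $[V_1] \times [V_2]$ is the class of the product pseudocycle.

\subsection{The three operations}
\label{sec:operations}

The coefficients of $q^A$ in our operations come from the following spaces of stable sections, in which $b \in B$ varies.
The output is listed first.
\begin{itemize}
\item For $\EQS_{\lift}$, take sections of $E$ in class $S_{\lift} + A$, evaluated at $z^-$ and $z^+$.
This gives $\ol{\cS}_A \to M^- \times M^+$.
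\item For $\ast_\rho$ and $\ast_{\sigma^*\rho}$, take sections of $M \times \PP^1$ in class $A$, evaluated at $0$, $\infty$ and $1$.
This gives $\ol{\cQ}{}^\pm_A \to M^\pm \times M^\pm \times M^\pm$.
\item For $(x, \alpha) \mapsto \EQS_{\lift,\alpha}(x)$, take sections of $E$ in class $S_{\lift} + A$, evaluated at $z^-$, $z^+$ and a free point.
This gives a map to $M^- \times M^+ \times E_B$.
\end{itemize}
In each case the open part consists of the sections without bubbles, with the usual complex orientation.
For generic data these are pseudocycles, and their operations do not depend on the data.
The proofs of Lemmas~\ref{lem:dimension} and~\ref{lem:weighted} contain the standard arguments for this.

\begin{remark}[Morse model]
In \cite[Sections~6.3.2, 7.2 and~7.4.1]{LJ20}, the same moduli spaces are cut down by half-flowlines in the Borel spaces, attached at the marked points.
This is the Morse description of $\Phi_V$, as in \cite{Sch}.
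Indeed, a Morse cocycle is Poincar\'e dual to the locally finite cycle formed by the stable manifolds of its critical points.
The input flowlines therefore intersect $V$ with cycles dual to the $x_i$.
The Morse cocycle dual to the resulting cycle in $X_0$ is read off by intersecting with unstable manifolds, which is what the output flowline does.
Generic intersections of dimension $0$ or $1$ miss $\Omega$, and $s$-dependent perturbations only move these manifolds by isotopies.
\end{remark}

\begin{remark}[Multiple covers]
\label{rem:covers}
We have defined the quantum product in the standard way, with data which may depend on the point of the domain \cite{MS}.
In \cite{LJ20} it is described as a count of simple or constant spheres for domain-independent data.
When $\omega$ is a multiple of $c_1$, multiple covers evaluate in codimension at least two, and the two counts agree by the cobordism in Lemma~\ref{lem:weighted}.
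When $c_1 = 0$, multiple covers do contribute to the quantum product, as happens for $T^*\PP^1$ \cite{BMO}.
In that case the description in \cite{LJ20} must be read as including them, as our definition does.
\end{remark}

\section{Intertwining relation}
\label{sec:proof}

\subsection{Sections over the pencil}

Let $\eta$ be the coordinate on $\PP^1$.
For $y \in S^2$, consider the marked curve
\[
C_y = \{\zeta = y\eta\} \subset S^2 \times \PP^1, \qquad p^- = (0,0), \quad p^+ = (\infty,\infty), \quad p = (y, 1).
\]
For $y \ne z^\pm$, it projects isomorphically to $S^2$, and the marked points project to $z^-$, $z^+$ and $y$.
The other two members are nodal:
\begin{equation}
\label{eqn:nodal}
C_{z^+} = \{\eta = 0\} \cup \{\zeta = \infty\}, \qquad C_{z^-} = \{\zeta = 0\} \cup \{\eta = \infty\}.
\end{equation}
The marked points are distinct smooth points of every member.
The pencil is equivariant, so each $y \in Y$ determines a marked curve $C_y$ in a fibre of $(S^2 \times \PP^1)_B \to B$.

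Choose admissible data $J$ on $E \times \PP^1$.
Let $\ol{\cW}$ be the space of pairs $(y, v)$, where $y \in Y$ and $v$ is a stable section over $C_y$ whose projection to $E$ has class $S_{\lift} + A$.
Let $\cW$ be the open subset without bubbles; it includes sections over the nodal curves.
Evaluating at $(p^-, p^+, p)$ and projecting to $E_B$ gives a proper map
\[
f : \ol{\cW} \to M^- \times M^+ \times E_B,
\]
whose last component lies over $y$.
Write $\ol{\cW}{}^\pm$ and $\cW^\pm$ for the parts with $y \in D^\pm$, and set
\[
d = \dim Y + 2n + 2c_1^v(S_{\lift} + A).
\]

\begin{lemma}
\label{lem:dimension}
Let $T$ be one of $D^+$, $D^-$ and $Y \setminus (D^+ \cup D^-)$, and let $d_T = d - \operatorname{codim} T$.
For generic $J$:
\begin{enumerate}
\item the part of $\cW$ over $T$ is cut out transversally, as $y$ varies in $T$, and has dimension $d_T$;
\item the image under $f$ of the part of $\ol{\cW} \setminus \cW$ over $T$ has dimension at most $d_T - 2$.
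\end{enumerate}
The analogous statements hold separately over each of the four spheres in \eqref{eqn:nodal}.
\end{lemma}

\begin{proof}
We simplify a stable section with bubbles without changing its image under $f$.
A bubble tree over a marked point or over the node joins two points of a fibre.
Replace it by a chain of distinct simple spheres joining the same points, which may be empty.
Discard the other trees.
If no sphere is left, retain one simple sphere which meets the section.
Since spheres have $c_1 \ge 0$, the total Chern number has not increased.

For generic $J$, these configurations and the bubble-free ones are cut out transversally, by the argument for simple stable maps in \cite[Section~6.2]{MS}.
To see that it applies, note that every component, apart from the regular constant sections of Section~\ref{sec:clutching}, has an injective point in $\{R < R_0\}$ lying on no other component.
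Near that point we may vary the off-diagonal part of $J$ to move a section, or its fibrewise part to move a sphere.
Thus each component is universally regular, and its value at a given point can be moved without disturbing the others.
The components form a tree, so the matching conditions are universally transverse, and the Sard--Smale theorem applies.

The index formula gives dimension $\dim T + 2n + 2c_1^v$ for the sections alone.
A simple sphere in a given fibre has $2n + 2c_1 - 6$ parameters.
Inserting it in a chain adds $4$ parameters for two points on it and imposes $2n$ conditions.
Attaching it to the section adds at most $4$ parameters, for one point on it and one on $C_y$, and again imposes $2n$ conditions.
Each sphere therefore contributes at most $2c_1 - 2$, which proves both claims.
The same reasoning applies over a single sphere in \eqref{eqn:nodal}.
\end{proof}

Fix such a $J$, and use its restrictions to those four spheres to define $\cS$ and $\cQ^\pm$.
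Reading off the components in \eqref{eqn:nodal}, we have
\begin{equation}
\label{eqn:fibre-products}
\cW^+ = \coprod_{A_1 + A_2 = A} \cS_{A_1} \times_{M^+} \cQ^+_{A_2}, \qquad
\cW^- = \coprod_{A_1 + A_2 = A} \cQ^-_{A_2} \times_{M^-} \cS_{A_1}.
\end{equation}
In each fibre product, the output of the right factor is matched with the first input of the left factor.
The fibre products are transverse by Lemma~\ref{lem:dimension}(1), and only finitely many are nonempty by Gromov compactness.

\subsection{The singular members}

We use the standard gluing theorem in the following local form \cite[Theorem~B.1.1]{Pa}; see also \cite{Sw} and \cite[Chapter~10]{MS}.

\begin{theorem}[Gluing]
\label{thm:gluing}
Let $X$ be a manifold with a tame almost complex structure, and let $L_1, \dots, L_k \subset X$ be almost complex submanifolds of real codimension two.
Let $(C_t; a_1, \dots, a_k)$ be a holomorphic family of stable genus zero curves, parametrised by a disc.
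Consider the space of pairs $(t, v)$, where $v : C_t \to X$ is holomorphic and meets $L_i$ transversally at $a_i$.
Call $(t,v)$ regular if the linearised operator, with $t$ fixed, is surjective on vector fields which are tangent to $L_i$ at $a_i$ and agree at the nodes.
Then the regular pairs form an open set, on which $t$ is a topological submersion.
The canonical orientations of its fibres vary continuously.
\end{theorem}

\begin{lemma}
\label{lem:gluing}
The space $\cW$ is an oriented topological $d$-manifold.
Near $\cW^\pm$, the coordinate normal to $D^\pm$ is a topological submersion, and it induces the complex orientation on $\cW^\pm$.
\end{lemma}

\begin{proof}
Only points $(y_0, v_0) \in \cW^\pm$ need attention.
Trivialise the Borel construction over a small open set $U \subset B$ containing the image of $y_0$.
Give $U \times E \times \PP^1$ the structure $i \oplus J_b$, and let $X$ be a relatively compact neighbourhood of the image of $v_0$.
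This structure is tame on $X$, and its holomorphic spheres are constant in $U$.

For $y \in S^2$ near the pole, mark the six points of $C_y$ at which $\zeta$ or $\eta$ equals $1$, $2$ or $3$.
Let $L_1, \dots, L_6 \subset X$ be defined by the same six equations.
A holomorphic map $C_y \to X$ near $v_0$ satisfies these constraints exactly when it is a section.
Indeed, its $\zeta$- and $\eta$-components have degree one, so each is determined by its values at three points.

The linearised operator is block triangular.
On the $\zeta$- and $\eta$-components with their constraints, it is complex linear and invertible.
On the $U$-component it is surjective, with kernel $T_bU$.
Regularity in Theorem~\ref{thm:gluing} is therefore the transversality in Lemma~\ref{lem:dimension}(1), and the orientations agree.
The theorem, with $t = y$ or $t = 1/y$, gives the claim.
\end{proof}

By Lemmas~\ref{lem:dimension} and~\ref{lem:gluing}, $\cW$ is a pseudocycle of dimension $d$, and $\cW^\pm$ are pseudocycles of dimension $d-2$.

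\subsection{Weighted Seidel map}

\begin{lemma}
\label{lem:weighted}
The coefficient of $q^A$ in $\EQS_{\lift,\alpha}(x)$ is $\Phi_{\cW}(x, \alpha)$.
\end{lemma}

\begin{proof}
This is the usual invariance under a change of $J$.
Let $J^0$ be the product of generic data on $E$ with the complex structure of $\PP^1$.
For $J^0$, the space $\ol{\cW}$ consists of the stable sections of $E$ with a free marked point, so it is the space defining the weighted map.
Take its open part to be the bubble-free sections over smooth curves $C_y$.

The rest of this space has image of dimension at most $d-2$.
For $y \notin D^\pm$, this is the count in Lemma~\ref{lem:dimension}.
For $y \in D^\pm$, everything over that pole forms one tree, which carries two marked points.
After reduction to $m \ge 1$ simple spheres, the tree contributes at most $2c_1 + 2 - 2m \le 2c_1$, where $c_1$ is its total Chern number.
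So, with or without such a tree, the dimension is at most $\dim D^\pm + 2n + 2c_1^v(S_{\lift} + A) = d-2$.

Join $J^0$ to $J$ by a generic path of admissible data, and let $K$ be the image of all the stable sections along the path.
It is proper over $M^-$.
The bubble-free sections over smooth curves form an oriented cobordism of dimension $d+1$.
By Lemma~\ref{lem:dimension} with one extra parameter, the remaining stable sections have closed image $\Omega$ of dimension at most $d-1$.
The classes of the two ends agree on $K \setminus \Omega$, and hence on $K$ by \eqref{eqn:restriction}.
\end{proof}

\subsection{Proof of the relation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $[w, y] \mapsto yw \in \C^{N+1}$ is a well-defined meromorphic section of the pullback of $\mathcal{O}(-1)$ to $Y$.
It has a simple zero along $D^-$ and a simple pole along $D^+$.
Hence
\begin{equation}
\label{eqn:poles}
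\tau_{D^+} - \tau_{D^-} = \uu \quad \text{in } H^2(Y).
\end{equation}
Apply Lemma~\ref{lem:intersection} to $\cW$ and $D^\pm$, where $h$ is the map $M^- \times M^+ \times E_B \to Y$ given by the last factor and $g$ is the inclusion.
Its hypotheses are Lemmas~\ref{lem:dimension}(2) and~\ref{lem:gluing}.
We get $h^*\tau_{D^\pm} \frown [\cW] = [\cW^\pm]$, and so \eqref{eqn:poles} gives
\[
\uu \frown [\cW] = [\cW^+] - [\cW^-].
\]
All three evaluation points lie over the same point of $B$, so we may regard $\uu$ as pulled back from the output $M^-$.
Therefore
\begin{equation}
\label{eqn:almost}
\uu \smile \Phi_{\cW}(x, \alpha) = \Phi_{\cW^+}(x, \alpha) - \Phi_{\cW^-}(x, \alpha).
\end{equation}

Now apply Lemma~\ref{lem:intersection} to $\cS_{A_1} \times \cQ^+_{A_2}$ and the diagonal of $M^+ \times M^+$, where $g$ forgets the node.
The open part of the preimage of the diagonal is the transverse fibre product in \eqref{eqn:fibre-products}.
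Any other point of the preimage yields a stable section over a nodal curve which has a bubble.
By Lemma~\ref{lem:dimension}(2), such points have image of dimension at most $d-4$ once the node is forgotten, as the lemma requires.
Thus $[\cW^+]$ is the sum of the classes \eqref{eqn:convolution} over $A_1 + A_2 = A$.
On $\cW^+$ the point $p$ evaluates into $M^+$, where $\alpha$ restricts to $\alpha^+$.
The same argument applies to $\cW^-$, and we obtain
\begin{align*}
\Phi_{\cW^+}(x, \alpha) &= \sum_{A_1 + A_2 = A} \Phi_{\cS_{A_1}}\big(\Phi_{\cQ^+_{A_2}}(x, \alpha^+)\big), \\
\Phi_{\cW^-}(x, \alpha) &= \sum_{A_1 + A_2 = A} \Phi_{\cQ^-_{A_2}}\big(\Phi_{\cS_{A_1}}(x), \alpha^-\big).
\end{align*}
These are the coefficients of $q^A$ in $\EQS_{\lift}(x \ast_\rho \alpha^+)$ and $\EQS_{\lift}(x) \ast_{\sigma^*\rho} \alpha^-$.
By Lemma~\ref{lem:weighted}, equation \eqref{eqn:almost} is the coefficient of $q^A$ in \eqref{eqn:main}.
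\end{proof}

\begin{thebibliography}{BMO11}

\bibitem[AB84]{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BMO11]{BMO}
A.~Braverman, D.~Maulik and A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011), 421--458.

\bibitem[CZ22]{CZ}
S.~Cattalani and A.~Zinger, \emph{Pseudocycles for Borel--Moore homology}, arXiv:2209.10036.

\bibitem[CG97]{CG}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[FP96]{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, arXiv:alg-geom/9608011.

\bibitem[GMP22]{GMP}
E.~Gonz\'alez, C.~Y. Mak and D.~Pomerleano, \emph{Affine nil-Hecke algebras and quantum cohomology}, arXiv:2202.05785.

\bibitem[IP18]{IP}
E.-N. Ionel and T.~H. Parker, \emph{Relating VFCs on thin compactifications}, arXiv:1807.10326.

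\bibitem[Iri17]{Ir}
H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. \textbf{21} (2017), 315--343.

\bibitem[LJ20]{LJ20}
T.~Liebenschutz-Jones, \emph{An intertwining relation for equivariant Seidel maps}, arXiv:2010.03342.

\bibitem[LJ21]{LJ21}
T.~Liebenschutz-Jones, \emph{Shift operators and connections on equivariant symplectic cohomology}, arXiv:2104.01891.

\bibitem[MO19]{MO}
D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[McD00]{Mc}
D.~McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. \textbf{11} (2000), 665--721.

\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Par16]{Pa}
J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016), 779--1034.

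\bibitem[Rit13]{Ri13}
A.~F. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem[Rit14]{Ri14}
A.~F. Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. \textbf{262} (2014), 1035--1106.

\bibitem[Sch99]{Sch}
M.~Schwarz, \emph{Equivalences for Morse homology}, Contemp. Math. \textbf{246} (1999), 197--216.

\bibitem[Sei97]{Se}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\bibitem[SW22]{SW}
P.~Seidel and N.~Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. \textbf{24} (2022), Paper No.~52.

\bibitem[Swa21]{Sw}
M.~Swaminathan, \emph{Rel-$C^\infty$ structures on Gromov--Witten moduli spaces}, J. Symplectic Geom. \textbf{19} (2021), 413--473.

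\bibitem[Wil22]{Wi}
N.~Wilkins, \emph{$S^1$-localisation by pseudocycles, lifts to $S^1$-localisation of moduli spaces, and application to invariants of $S^1$-equivariant symplectic cohomology}, arXiv:2212.06044.

\end{thebibliography}

\end{document}
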